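\documentclass[preprint,prd,amsmath,amssymb,nofootinbib,tightenlines,floatfix,letterpaper]{revtex4}
\usepackage{slashed}
\newcommand{\TeV}{\mbox{ TeV}}
\newcommand{\GeV}{\mbox{ GeV}}

\begin{document}

\title{Flavored Dark Matter with Arbitrary Mixing in Direct Detection Experiments and in Photon Line Searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Dirac dark matter doublet $(f,f')$ which shares a gauged $SU(2)$ flavor symmetry with the first two quark generations. For generic mixing, direct detection now pushes the scale of this interaction to about $100$ TeV. We identify a discrete symmetry which forbids elastic vector scattering on all nuclei, to all orders, while preserving dark matter number. It aligns the dark mass splitting with the commutator of the quark mass matrices and need be broken only by the CKM phase. The direct detection bound then falls to roughly $1$ TeV, and a thermal relic is allowed without new annihilation channels. We also show that the two-loop decay $f'\to f\gamma$, previously thought to vanish for vector couplings, is nonzero, and we calculate it. For a long-lived $f'$ with a TeV mass and an MeV splitting, this raises the decay limit on the flavor scale from at most $O(10\GeV)$ to about $20$ TeV. Combined with elastic scattering, it gives a bound valid for every mixing angle and phase.
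\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The particle nature of dark matter (DM) is still unknown, and searches for its elastic scattering on nuclei have become very restrictive \cite{LZ}. A Dirac fermion with vector couplings to light quarks is under particular pressure, since the coupling which sets its relic density also gives coherent scattering. Dark sectors with several states can behave differently. They have drawn renewed interest since LZ reported a high-energy recoil candidate \cite{LZhigh}, some interpretations of which need a long-lived excited state \cite{Dent,deLima}.

Flavor is one reason to expect several states. Kile and Soni \cite{KS} proposed that two dark fermions, $f$ and a heavier $f'$, share a flavor gauge interaction with the quarks. They reached two conclusions about vector couplings which concern us here. First, direct detection required a new physics scale above $11$--$19$ TeV, in conflict with the relic density. They suggested extra interactions or nonthermal production as remedies, and expected that a strong suppression of elastic relative to inelastic scattering would need finely tuned mixing angles. Second, for mass splittings below $2m_e$, they found that gauge-mediated $f'$ decays constrain the scale only at the level of $O(10\GeV)$.

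Gauged flavor has since been linked to DM in more complete models \cite{Bishara,Decon}, and $SU(2)$ flavor gauge bosons have been studied in detail \cite{Darme1}. A recent study with Dirac DM turns to leptonic couplings and expects stringent direct detection limits in the quark case \cite{Darme2}. Such limits are commonly avoided with Majorana masses, which break DM number \cite{TSW,Kumar}. Small mixing with a neutral state \cite{Filimonova} or a parity of the dark sector \cite{Asadi} can also be used. All of these suppress the diagonal coupling of DM to the mediator, which cannot be done for a Dirac flavor doublet.

Here, we revise both conclusions of \cite{KS} within their vector model. We show that elastic vector scattering can be forbidden by a symmetry which acts as CP on the Standard Model (SM) and as parity times a flavor rotation on the dark sector. The flavor direction it selects is familiar from studies of CP violation \cite{Jarlskog,Blum}, but we have not seen it used to protect DM. We also show that quark loops induce $f'\to f\gamma$. The closest earlier results are the transition moments obtained from a postulated nonabelian kinetic mixing \cite{CCF,CF}, and the moments of on-shell dark gauge bosons induced by new heavy fermions \cite{HIN}. Our amplitude needs neither ingredient and has no new free parameter.

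We fix our notation in Sec.~\ref{sec:not} and give the tree-level constraints in Sec.~\ref{sec:con}. The symmetry, and the scattering which survives it, are the subject of Sec.~\ref{sec:direct}. We calculate the radiative decay in Sec.~\ref{sec:decay}, include the third generation in Sec.~\ref{sec:toy}, and summarize in Sec.~\ref{sec:conc}.

\section{Notation}
\label{sec:not}

The left- and right-handed quarks of the first two generations are doublets of a gauged $SU(2)_F$. So is a Dirac field $\Psi$, which is neutral under the SM and carries a conserved number. With $t^a=\sigma^a/2$, the gauge interaction is
\begin{equation}
{\cal L}=gZ'^a_\mu\Big(\bar\Psi\gamma^\mu t^a\Psi+\sum_{q=U,D}\bar q\gamma^\mu t^aq\Big),
\label{eq:gauge}
\end{equation}
where $U$ contains $u,c$ and $D$ contains $d,s$. A scalar doublet with $\langle\varphi\rangle=(0,\Lambda/\sqrt2)^T$ gives the three gauge bosons a common mass $M=g\Lambda/2$. At low energies,
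\begin{equation}
{\cal L}_{\rm eff}=-\frac{1}{\Lambda^2}(\bar\Psi\gamma^\mu\sigma^a\Psi)\sum_q\bar q\gamma_\mu\sigma^aq .
\label{eq:eff}
\end{equation}
In the absence of mixing, our $1/\Lambda^2$ is the coefficient $|C^V_{ffdd}|/\Lambda^2$ of \cite{KS}.

The couplings are purely vector in the mass basis when the mass matrices are Hermitian and positive, which we assume. Each matrix then defines a unit vector in flavor space:
\begin{eqnarray}
M_\Psi&=&\tfrac12(m_{f'}+m_f)-\tfrac12\,\delta\;\hat n\cdot\vec\sigma,\nonumber\\
M_U&=&\tfrac12(m_c+m_u)-\tfrac12(m_c-m_u)\,\hat u\cdot\vec\sigma,\label{eq:mass}\\
M_D&=&\tfrac12(m_s+m_d)-\tfrac12(m_s-m_d)\,\hat d\cdot\vec\sigma.\nonumber
\end{eqnarray}
We take $\delta=m_{f'}-m_f\ll m_f$. These terms become gauge invariant on replacing $\vec\sigma$ by $\Phi\vec\sigma\Phi^\dagger$, where $\Phi=\sqrt2\,(i\sigma^2\varphi^*,\varphi)/\Lambda$ and $\langle\Phi\rangle=1$. A common rotation of all flavor indices lets us choose
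\begin{equation}
\hat d=(0,0,1),\qquad \hat u=(\sin2\theta_C,0,\cos2\theta_C),
\label{eq:axes}
\end{equation}
with $2\theta_C\approx26^\circ$, so that $M_U$ and $M_D$ are real. The dark mixing angle and phase are contained in $\hat n$, which is arbitrary. We ignore the third generation until Sec.~\ref{sec:toy}.

Both of our loop calculations use one integral. For $p^2=m_f^2$ and $r=m_f^2/M^2$, Feynman parameters give
\begin{eqnarray}
\int\!\frac{d^4\ell}{(2\pi)^4}\frac{\{1,\ \ell^\alpha\}}{\ell^2(\ell^2-2p\cdot\ell)(\ell^2-M^2)^2}
&=&\frac{i}{16\pi^2M^4}\int_0^1\!dx\int_0^{1-x}\!\!dy\,\frac{y\,\{1,\ xp^\alpha\}}{(y+rx^2)^2}\nonumber\\
&=&\frac{i}{16\pi^2M^4}\Big\{K_0,\ \frac{K_2}{2}\,p^\alpha\Big\}.
\label{eq:master}
\end{eqnarray}
In the last step we integrated over $y$ and then by parts in $x$, and defined
\begin{equation}
K_j(r)=\int_0^1\frac{x^j\,dx}{1-x+rx^2}.
\end{equation}
For $M=3m_f$, $K_0=2.58$ and $K_2=1.36$. For $r\ll1$, $K_2\approx\ln(1/r)-3/2$.

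\section{Constraints at Tree Level}
\label{sec:con}

We begin with elastic scattering. The expectation values of $\vec\sigma$ in the states $f$, $u$ and $d$ are $\hat n$, $\hat u$ and $\hat d$. Thus, in units of $-1/\Lambda^2$, the vector couplings of $f$ to the proton and neutron are
\begin{equation}
c_p=\hat n\cdot(2\hat u+\hat d),\qquad c_n=\hat n\cdot(\hat u+2\hat d).
\label{eq:cpn}
\end{equation}
Those of $f'$ have the opposite sign. On a nucleus $(A,Z)$, either state has a cross-section per nucleon $\sigma_{SI}=\sigma_0(\hat n\cdot\vec a)^2$, where
\begin{equation}
\vec a=\frac{(A+Z)\hat u+(2A-Z)\hat d}{3A},\qquad
\sigma_0=\frac{9M_{red}^2}{\pi\Lambda^4}\approx9.8\times10^{-40}\mbox{ cm}^2\left(\frac{\rm TeV}{\Lambda}\right)^4 ,
\label{eq:sig0}
\end{equation}
and $M_{red}$ is the DM-nucleon reduced mass. For $f\leftrightarrow f'$ transitions the flavor factor is instead $|\hat n\times\vec a|^2$. For xenon, $\vec a=0.47\,\hat u+0.53\,\hat d$, which has length $0.975$ and lies $14^\circ$ from $\hat u$.

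The LZ limit \cite{LZ} is $2.2\times10^{-48}\mbox{ cm}^2$ at $m_f=40$ GeV, and approximately $3\times10^{-47}\mbox{ cm}^2\,(m_f/\mbox{TeV})$ above a few hundred GeV. The former gives $\Lambda\gtrsim140\TeV\,|\hat n\cdot\vec a|^{1/2}$, and the latter
\begin{equation}
\Lambda\gtrsim76\TeV\;|\hat n\cdot\vec a|^{1/2}\left(\frac{\rm TeV}{m_f}\right)^{1/4}.
\label{eq:lz}
\end{equation}

We next consider the relic density. We take $\delta$ to be well below the freezeout temperature, and the new bosons to be heavier than $2m_f$ and away from resonance. A vector operator with coefficient $C$ gives $\sigma v_r=3|C|^2m_f^2/\pi$ for each quark channel. In Eq.~(\ref{eq:eff}), the sum of $|\sigma^a_{mn}\sigma^a_{ij}|^2$ over $m,n,i,j$ is $12$ for each of $U$ and $D$. Averaging over the four initial flavor pairs and restoring the propagator,
\begin{equation}
\langle\sigma v_r\rangle\approx\frac{18\,m_f^2}{\pi\Lambda^4(1-4r)^2}.
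\end{equation}
A Dirac relic requires $\langle\sigma v_r\rangle\approx4.4\times10^{-26}\mbox{ cm}^3/\mbox{s}$ \cite{Steigman}, so
\begin{equation}
\Lambda\approx\frac{6.2\TeV}{\sqrt{1-4r}}\left(\frac{m_f}{\rm TeV}\right)^{1/2}.
\label{eq:relic}
\end{equation}
At this scale $\sigma_0$ exceeds the LZ limit by a factor $2\times10^4(1-4r)^2(\mbox{TeV}/m_f)^3$. This is the present form of the conflict found in \cite{KS}.

Equation (\ref{eq:relic}), however, does not depend on $\hat n$. By Eq.~(\ref{eq:cpn}), $c_p$ and $c_n$ both vanish if and only if $\hat n$ is orthogonal to $\hat u$ and $\hat d$. As $\theta_C\neq0$, the only solution is $\hat n=(0,\pm1,0)$. In basis-independent form, this is
\begin{equation}
\hat n\cdot\vec\sigma\ \propto\ i\,[M_U,M_D].
\label{eq:comm}
\end{equation}
It describes maximal mixing with a relative phase of $90^\circ$, and cannot be reached with a real mixing matrix.

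\section{Suppression of the Direct Detection Signal}
\label{sec:direct}

\subsection{A discrete symmetry}

We now show that Eq.~(\ref{eq:comm}) follows from a symmetry. We set the vacuum angles to zero and neglect neutrino masses. Since $M_U$ and $M_D$ are real, the theory without $\Psi$ is then invariant under CP. Writing ${\bf Z}_\mu=Z'^a_\mu t^a$ and $\tilde x=(t,-\vec x)$, CP acts on the new bosons as
\begin{equation}
{\bf Z}_\mu(x)\to-{\bf Z}^{\mu}(\tilde x)^T=\sigma^2\,{\bf Z}^\mu(\tilde x)\,\sigma^2,\qquad
\Phi(x)\to\Phi^*(\tilde x)=\sigma^2\,\Phi(\tilde x)\,\sigma^2 .
\label{eq:cp}
\end{equation}
The vacuum $\langle\Phi\rangle=1$ is invariant.

The second form of each rule shows that, on these fields, CP is the same as parity followed by a flavor rotation. We may therefore extend it to $\Psi$ without exchanging particles and antiparticles. We define $X$ to act as CP on all other fields and as
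\begin{equation}
X:\quad\Psi(x)\to\sigma^2\gamma^0\,\Psi(\tilde x).
\label{eq:X}
\end{equation}
The kinetic term and the common mass of $\Psi$ are invariant. So is $\bar\Psi\gamma^\mu{\bf Z}_\mu\Psi$, since the factors of $\sigma^2$ cancel in pairs. The splitting term transforms as
\begin{equation}
\bar\Psi\,\Phi\,(\hat n\cdot\vec\sigma)\,\Phi^\dagger\Psi\ \to\ \bar\Psi\,\Phi\,\sigma^2(\hat n\cdot\vec\sigma)\sigma^2\,\Phi^\dagger\Psi ,
\end{equation}
which reverses $n_1$ and $n_3$. Thus, for $\delta\neq0$, {\it $X$ is a symmetry if and only if Eq.~(\ref{eq:comm}) holds.} Equation (\ref{eq:X}) involves no chiral rotation, so there is no anomaly.

The mass eigenstates are now eigenstates of $\sigma^2$, and $X$ acts on $f$ as ordinary parity, up to a sign. Hence $\bar f\gamma^\mu f\to\bar f\gamma_\mu f$ and $\bar f\sigma^{\mu\nu}f\to\bar f\sigma_{\mu\nu}f$. On the other hand, $\bar\psi\gamma_\mu\psi\to-\bar\psi\gamma^\mu\psi$ for any SM fermion or nucleon $\psi$ of definite flavor, and $F_{\mu\nu}\to-F^{\mu\nu}$ for the photon. The operators
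\begin{equation}
(\bar f\gamma^\mu f)(\bar\psi\gamma_\mu\psi),\qquad
\bar f\gamma^\mu f\,\partial^\nu F_{\mu\nu},\qquad
\bar f\sigma^{\mu\nu}f\,F_{\mu\nu}
\label{eq:forbid}
\end{equation}
are all odd under $X$. Their coefficients therefore vanish to all orders in the flavor, electroweak and strong interactions.\footnote{$X$ allows an electric dipole moment. This requires parity violation, and hence a weak interaction in addition to the two loops of Sec.~\ref{sec:decay}. We neglect it.}

The result can also be stated without an operator expansion. Let ${\cal A}$ be the spin-averaged forward amplitude on any target $N$. Then $X$ gives ${\cal A}(fN)={\cal A}(f\bar N)$, while CPT gives ${\cal A}(f\bar N)={\cal A}(\bar fN)$. Therefore
\begin{equation}
{\cal A}(fN)-{\cal A}(\bar fN)=0 .
\end{equation}
Vector exchange contributes only to this difference, so long-distance hadronic effects cannot regenerate it either.

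Note that $f$ keeps a full-strength diagonal coupling to $\hat n\cdot\vec Z'$, as a member of a Dirac doublet must. What $X$ ensures is that this boson couples only to $i(\bar s\gamma^\mu d-\bar d\gamma^\mu s)$ and $i(\bar c\gamma^\mu u-\bar u\gamma^\mu c)$. Halo DM has far too little energy to produce a hyperon through the first of these. Annihilation is unsuppressed, and the $f\leftrightarrow f'$ coupling to nuclei is maximal.

The argument uses only CP invariance of the rest of the theory and a unitary matrix $S$ with $-(t^a)^T=St^aS^\dagger$ on the dark multiplet. It thus extends to chiral quark assignments, and to Dirac DM in any real or pseudoreal representation of a flavor group. One replaces $\sigma^2$ by $S$ in Eq.~(\ref{eq:X}), and the operators (\ref{eq:forbid}) are forbidden for every nondegenerate dark state.

\subsection{The remaining cross-section}

The scalar operators $\bar ff\,\bar qq$ are even under $X$ and arise from the exchange of two gauge bosons, as for electroweak multiplets \cite{Hisano}. In the present case one term is enhanced, because an external $u$ quark can flip chirality on an internal charm line.

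Take the third flavor axis along $\hat u$. For gauge bosons of momentum $\ell\gg m_c$, the mass term of the charm propagator gives the vertex
\begin{equation}
{\cal L}=-\frac{g^2m_c}{4\ell^2}\,\bar uu\sum_{a=1,2}Z'^a_\mu Z'^{a\mu}.
\end{equation}
We attach both bosons to the dark line in Feynman gauge, neglecting Goldstone couplings to $\Psi$, which are proportional to $\delta$. We use $\sum_{a=1,2}t^at^a=1/2$ and, on shell, $\gamma_\mu(\slashed p-\slashed\ell+m_f)\gamma^\mu\to2(m_f+\slashed\ell)$. This gives
\begin{equation}
i{\cal L}=\frac{g^4m_c}{2}\,\bar uu\int\!\frac{d^4\ell}{(2\pi)^4}\frac{\bar f(m_f+\slashed\ell)f}{\ell^2(\ell^2-2p\cdot\ell)(\ell^2-M^2)^2}.
\end{equation}
Applying Eq.~(\ref{eq:master}) and adding the corresponding down-type term,
\begin{equation}
{\cal L}=\frac{m_f(K_0+K_2/2)}{2\pi^2\Lambda^4}\,\bar ff\,(m_c\,\bar uu+m_s\,\bar dd).
\end{equation}
The isospin-averaged nucleon matrix element of the last factor is $\Sigma=(m_c+m_s)\sigma_{\pi N}/(m_u+m_d)\approx10$ GeV, for $\sigma_{\pi N}\approx55$ MeV \cite{FLAG}. Writing $\sigma_{SI}=\epsilon^2\sigma_0$, we obtain
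\begin{equation}
\epsilon=\frac{(K_0+K_2/2)\,m_f\Sigma}{6\pi^2\Lambda^2}\approx5.5\times10^{-4}\left(\frac{m_f}{\rm TeV}\right)\left(\frac{\rm TeV}{\Lambda}\right)^2,
\label{eq:eps}
\end{equation}
where the number is for $M=3m_f$.

We treat the other $X$-even terms by power counting only. The twist-two and gluon operators have matrix elements of order $m_N$ or less in place of $\Sigma$. Exchange of the radial mode of $\varphi$ is comparable to Eq.~(\ref{eq:eps}) if its mass is near $M$, as we assume. The spin-dependent coupling is of order $g^2/(16\pi^2\Lambda^2)$ and faces much weaker limits. As in \cite{KS}, we omit a Higgs portal coupling.

With Eq.~(\ref{eq:eps}), the LZ limit becomes $\Lambda\gtrsim0.8$ TeV for $m_f=40$ GeV and $\Lambda\gtrsim1.3$ TeV for $m_f=1$ TeV. The second value corresponds to $g>4$, so at that mass no weakly coupled model is excluded. Because of the terms just listed, these numbers are estimates, but a factor of $3$ in the amplitude changes them by only about $30\%$. We conclude that $X$ lowers the elastic bound on $\Lambda$ by about two orders of magnitude, to well below the thermal value (\ref{eq:relic}).

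\section{Radiative Decay of the Heavier Flavor}
\label{sec:decay}

We now return to arbitrary $\hat n$ and consider $\delta<2m_e$, where $f'$ may survive until today. The leading diagram for $f'\to f\gamma$ has two gauge bosons joining the dark line to a quark loop, which emits the photon. In \cite{KS} this diagram was discarded for vector couplings, on the grounds that a loop with three vector vertices vanishes. That is true of the part symmetric in the two flavor indices. The antisymmetric part, however, is allowed by charge conjugation, and it cancels only when the two quarks of a doublet are degenerate.

This is the only two-loop diagram we need. Mixing of a single neutral boson with an on-shell photon vanishes by gauge invariance, and scalar couplings to the dark line are suppressed by $\delta/m_f$. We take $m_f,M\gg m_c$. Since the photon is soft, we may treat $F_{\mu\nu}$ as constant.

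\subsection{The quark loop}

For a quark of charge $e_q$, with $D_\mu=\partial_\mu+ie_qA_\mu$, the term in the propagator linear in the field is
\begin{equation}
S_1(k)=\frac{ie_q}{4}\,\frac{\{\slashed k+m,\ \sigma^{\alpha\beta}F_{\alpha\beta}\}}{(k^2-m^2)^2}.
\end{equation}
The gauge-dependent phases of the two propagators cancel, as both quarks have the same charge. With $k'=k+\ell$, the loop gives
\begin{eqnarray}
{\cal L}&=&-g^2Z'^a_\mu Z'^b_\nu\sum_{q,q'}t^a_{qq'}t^b_{q'q}\,P^{\mu\nu}(m_q,m_{q'}),\\
P^{\mu\nu}(m,m')&=&-N_c\int\!\frac{d^4k}{(2\pi)^4}\frac{\mbox{Tr}[\gamma^\mu(\slashed k'+m')\gamma^\nu S_1(k)]}{k'^2-m'^2}.
\end{eqnarray}
The trace equals
\begin{equation}
-\frac{4e_q}{(k^2-m^2)^2}\left[(k\cdot k'-mm')F^{\mu\nu}+k^\mu F^{\nu\alpha}k'_\alpha-k^\nu F^{\mu\alpha}k'_\alpha\right].
\end{equation}
After integration, we may drop terms proportional to $\ell^\mu$ or $\ell^\nu$. Contracted with the dark line, they cancel its propagator and leave an integrand odd in $\ell$. Up to a mass-independent constant, what remains is
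\begin{equation}
P^{\mu\nu}(m,m')=\frac{iN_ce_q}{4\pi^2}F^{\mu\nu}\int_0^1\!dx\,(1-x)\left[-\ln\Delta+\frac{x(1-x)\ell^2+mm'}{\Delta}\right],
\end{equation}
where $\Delta=(1-x)m^2+xm'^2-x(1-x)\ell^2$.

We again take the third axis along $\hat u$. The antisymmetric part of $t^a_{qq'}t^b_{q'q}$ is $\frac i4\epsilon^{ab3}$ for $(q,q')=(u,c)$, the opposite for $(c,u)$, and zero for $q=q'$. The constant therefore cancels. Sending $x\to1-x$ in the $(u,c)$ term, we find
\begin{eqnarray}
{\cal L}&=&\kappa\,\epsilon^{ab3}Z'^a_\mu Z'^b_\nu F^{\mu\nu},\qquad\kappa=-\frac{g^2N_ce_u}{16\pi^2}\,I(\ell^2),\label{eq:vertex}\\
I(\ell^2)&=&\int_0^1\!dx\,(1-2x)\left[-\ln\Delta+\frac{x(1-x)\ell^2+m_cm_u}{\Delta}\right],\label{eq:I}
\end{eqnarray}
with $m=m_c$ and $m'=m_u$ in $\Delta$.

We can check the sign and normalization independently. For nearly degenerate quarks, Eq.~(\ref{eq:I}) gives $I(0)=-\frac13\ln(m_c^2/m_u^2)$. The standard vacuum polarization gives the kinetic mixing
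\begin{equation}
{\cal L}=\frac{gN_ce_u}{48\pi^2}\ln\frac{m_c^2}{m_u^2}\;Z'^3_{\mu\nu}F^{\mu\nu}.
\end{equation}
The nonabelian part of the field strength, $g\epsilon^{ab3}Z'^a_\mu Z'^b_\nu$, reproduces Eq.~(\ref{eq:vertex}).

For the physical case we set $m_u=0$ and $z=-m_c^2/\ell^2$. With $L=\ln(1+1/z)$, the two terms of Eq.~(\ref{eq:I}) integrate to $z-z(1+z)L$ and $z(1+2z)L-2z$. Thus
\begin{equation}
I=-z+z^2\ln(1+1/z)\ \to\ \frac{m_c^2}{\ell^2}\qquad(|\ell^2|\gg m_c^2).
\end{equation}

There is one nonperturbative term of the same order in $1/\ell^2$. The photon can couple to the $u$ quark at long distances, through the tensor condensate $\langle\bar u\sigma^{\mu\nu}u\rangle=e_u\tau F^{\mu\nu}$ \cite{Ioffe}. The mass term of the hard charm propagator then adds $-ie_um_c\tau F^{\mu\nu}/\ell^2$ to $P^{\mu\nu}(m_u,m_c)$. Altogether,
\begin{equation}
I\to\frac{\hat m^2}{\ell^2},\qquad\hat m^2=m_c^2+\frac{4\pi^2}{3}\,m_c\tau .
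\label{eq:mhat}
\end{equation}
Lattice QCD gives $|\tau|\approx45$ MeV at $2$ GeV \cite{Bali}. Its sign is that of the free-quark logarithm, which is positive in our convention. At the TeV scale, $\tau\approx35$ MeV and $m_c\approx0.5$ GeV \cite{Xing}, so $\hat m^2\approx0.48\GeV^2$. The down-type loop is a correction of a few percent, which we omit.

\subsection{The decay rate}

Attaching the vertex (\ref{eq:vertex}) to the dark line gives
\begin{equation}
i{\cal L}=-2g^2\epsilon^{ab3}F^{\mu\nu}\int\!\frac{d^4\ell}{(2\pi)^4}\,\kappa(\ell^2)\,
\frac{\bar\Psi\,t^at^b\,\gamma_\mu(\slashed p-\slashed\ell+m_f)\gamma_\nu\Psi}{(\ell^2-2p\cdot\ell)(\ell^2-M^2)^2}.
\end{equation}
The integral is finite and is dominated by momenta far above $m_c$, so we may use Eqs.~(\ref{eq:mhat}) and (\ref{eq:master}). The flavor factor is $\epsilon^{ab3}t^at^b=it^3$. Between on-shell spinors, $F^{\mu\nu}\gamma_\mu(\slashed p+m_f)\gamma_\nu\to0$ and $F^{\mu\nu}\gamma_\mu\slashed p\gamma_\nu\to im_f\sigma^{\mu\nu}F_{\mu\nu}$. With $N_ce_u=2e$ and $g^4/M^4=16/\Lambda^4$, we obtain
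\begin{equation}
{\cal L}=\frac\mu2\,\bar\Psi\,\sigma^{\mu\nu}(\hat u\cdot\vec\sigma)\Psi\,F_{\mu\nu},\qquad
\mu=\frac{e\,m_f\,\hat m^2K_2(r)}{8\pi^4\Lambda^4}.
\label{eq:mu}
\end{equation}
If $\vartheta$ is the angle between $\hat n$ and $\hat u$, then $|\langle f|\hat u\cdot\vec\sigma|f'\rangle|=\sin\vartheta$, and
\begin{equation}
\Gamma(f'\to f\gamma)=\frac{\mu^2\delta^3}{\pi}\sin^2\vartheta=\frac{\alpha\,m_f^2\,\hat m^4K_2^2\,\delta^3}{16\pi^8\Lambda^8}\sin^2\vartheta .
\label{eq:width}
\end{equation}

To make the comparison direct, we use the same Galactic line limit \cite{Yuksel} as was used in \cite{KS}. If $f'$ is a fraction $x'$ of DM today, it reads $x'\Gamma\lesssim10^{-49}m_f$ for splittings from a few hundred keV to an MeV. Equation (\ref{eq:width}) then gives
\begin{equation}
\Lambda\gtrsim\Lambda_\gamma\,(\sin\vartheta)^{1/4},\qquad
\Lambda_\gamma=22\TeV\;(2x')^{1/8}K_2^{1/4}\left(\frac{m_f}{\rm TeV}\right)^{1/8}\left(\frac{\delta}{\rm MeV}\right)^{3/8}.
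\label{eq:line}
\end{equation}
Omitting the condensate would lower $\Lambda_\gamma$ by $15\%$. A factor of ten in the line limit changes it by a factor of $1.3$.

At $\delta=1$ MeV, the gauge-mediated limit of \cite{KS} came from $f'\to f\gamma\gamma\gamma$. It was at best $O(10\GeV)$ and weakened with increasing $m_f$. Equation (\ref{eq:line}) is stronger by three orders of magnitude and strengthens with $m_f$. It also exceeds the scalar-mediated estimate of \cite{KS}, which approached a TeV only for very light DM.

Elastic scattering is weakest when $\hat n$ is nearly orthogonal to $\hat u$, which is where the decay is fastest. We can therefore eliminate $\hat n$. If $\hat n$ lies within $65^\circ$ of $\pm\hat u$, then $|\hat n\cdot\vec a|\geq0.975\cos79^\circ\approx0.19$ and we use Eq.~(\ref{eq:lz}). Otherwise $(\sin\vartheta)^{1/4}>0.97$ and we use Eq.~(\ref{eq:line}). For $m_f$ above a few hundred GeV, and {\it for every mixing angle and phase},
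\begin{equation}
\Lambda\gtrsim\min\left\{33\TeV\left(\frac{\rm TeV}{m_f}\right)^{1/4},\ 0.97\,\Lambda_\gamma\right\}.
\label{eq:any}
\end{equation}

A more complete model may contain further, and possibly larger, contributions to $\mu$. Examples are a local kinetic mixing operator \cite{CCF,CF} or a top-quark admixture in the doublet. Our bounds assume that these do not cancel Eq.~(\ref{eq:mu}). Down-scattering searches may give stronger limits when the recoil energy falls in their analysis window \cite{Dent}; we have not recast them.

\section{A Three-Generation Toy Model}
\label{sec:toy}

Since the SM violates CP, $X$ cannot be exact. We now show that the CKM phase can be included without spoiling the suppression. We take the third generation to be neutral under $SU(2)_F$ and use a down-aligned form of the minimal $U(2)$ texture \cite{Barbieri},
\begin{equation}
{\cal M}_d=\left(\begin{array}{cc}M_D&0\\0&m_b\end{array}\right),\qquad
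{\cal M}_u=\left(\begin{array}{cc}M_U&m_tV\\0&m_t\end{array}\right).
\end{equation}
Rows refer to left-handed fields. The two-component column $V$ arises from an operator with one power of $\Phi$, and $|V_1|\approx|V_{td}|$, $|V_2|\approx|V_{ts}|$. Our assumption is that $V$ is the only source of $X$ violation at the flavor scale. Its overall phase can be absorbed into the third-generation fields. Every $X$-odd amplitude is then proportional to
\begin{equation}
|\mbox{Im}\,V_1^*V_2|\approx\frac{J}{|V_{ud}V_{us}|}\approx1.4\times10^{-4},
\end{equation}
where $J\approx3\times10^{-5}$ is the Jarlskog invariant.

At tree level the suppression is stronger still. The $d$ quark is unchanged, so it has no diagonal coupling to $Z'^2$. For $m_u=0$, the real matrix $M_U$ has a real null vector $w$, and the right- and left-handed $u$ quarks are proportional to $(w,0)$ and $(w,-V^\dagger w)$. Both diagonal couplings are proportional to $w^T\sigma^2w=0$. A vector coupling to nucleons thus needs, besides $J$, a factor of $m_u/m_c$ or a loop. We estimate the largest effect, from top loops of the kind studied in \cite{Crivellin}, as
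\begin{equation}
\epsilon_{\rm CKM}\sim\frac{J}{|V_{us}|}\,\frac{y_t^2}{16\pi^2}\ln\frac{M^2}{m_t^2}\sim5\times10^{-6}.
\label{eq:ckm}
\end{equation}

As an example of a thermal relic, we take
\begin{equation}
m_f=4\TeV,\qquad M=12\TeV,\qquad3\GeV\lesssim\delta\lesssim30\GeV .
\end{equation}
Equation (\ref{eq:relic}) gives $\Lambda\approx17$ TeV and $g\approx1.4$. Then $\sigma_0\approx1.2\times10^{-44}\mbox{ cm}^2$, which is $100$ times the LZ limit. With $X$ imposed, Eq.~(\ref{eq:eps}) gives $\epsilon\approx8\times10^{-6}$, comparable to Eq.~(\ref{eq:ckm}). We thus estimate\footnote{A portal term $\lambda|\varphi|^2|H|^2$ would add $\epsilon\sim\mbox{few}\times10^{-3}\lambda$. This stays well below the LZ limit for $\lambda\lesssim1$, but Eq.~(\ref{eq:ratio}) requires $\lambda\lesssim10^{-3}$.}
\begin{equation}
\sigma_{SI}/\sigma_0\sim10^{-10},\qquad\sigma_{SI}\sim10^{-54}\mbox{ cm}^2 .
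\label{eq:ratio}
\end{equation}
This is far more suppression than present data demand. It matches the ten orders of magnitude between elastic and inelastic couplings which were expected in \cite{KS} to require fine-tuning.

We briefly check the other constraints on this example. Up-scattering is kinematically closed, and $f'$ decays early. Each light-quark channel has width $N_c|C|^2\delta^5/(60\pi^3)$, and $\sum|C|^2=5/\Lambda^4$ for $u$, $d$ and $s$. The lifetime is below about $10^{-7}$ s, so $x'=0$ and Eq.~(\ref{eq:any}) gives no constraint.

The dark-loop bound from kaon mixing in \cite{KS} becomes $\delta\lesssim(\Lambda/\mbox{TeV})^2\GeV\approx280$ GeV. By $X$, this amplitude is real and does not affect $\epsilon_K$. Third-generation mixing gives a tree-level $\Delta C=2$ coefficient $|V_{ub}V_{cb}|^2/(2\Lambda^2)\sim(10^5\TeV)^{-2}$. It also gives a $\Delta S=2$ coefficient of order $|V_{td}V_{ts}|^2y_t^2/(16\pi^2\Lambda^2)\sim(7\times10^5\TeV)^{-2}$. Both estimates are within the bounds of \cite{INP}, although we have not performed a global fit.

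At LHC, the quark contact interaction corresponds to a conventional compositeness scale $\sqrt{4\pi}\Lambda\approx59$ TeV. Since both chiralities interfere with QCD, this is roughly equivalent to $42$ TeV for left-handed quarks alone. The CMS limit for that case is $37$ TeV with constructive interference \cite{CMS}. This rough comparison suggests that the example is allowed but close to present sensitivity. Heavier points along Eq.~(\ref{eq:relic}) are less constrained.

\section{Conclusions}
\label{sec:conc}

We have studied vector-coupled flavored DM for an arbitrary orientation of the dark mass matrix. Exactly one axis removes tree-level elastic scattering on all nuclei, and it is enforced by a discrete symmetry which preserves DM number. The conflict between direct detection and the relic density can thus be resolved without new fields or annihilation channels. We have also calculated the two-loop decay $f'\to f\gamma$, which constrains a long-lived $f'$ much more strongly than was previously found. Table~\ref{table:conc} compares these results with the earlier ones.

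\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
Observable & Ref.~\cite{KS} & Generic $\hat n$ & With $X$\\
\hline
Elastic scattering, $m_f\approx40$ GeV & $19$ TeV & $140$ TeV & $\sim1$ TeV\\
\hline
Elastic scattering, $m_f=1$ TeV & $11$ TeV & $76$ TeV & $\sim1$ TeV\\
\hline
$f'$ decay, $m_f=1$ TeV, $\delta=1$ MeV & $\lesssim10$ GeV & $22$ TeV & $22$ TeV\\
\hline
\end{tabular}
\caption{Lower bounds on $\Lambda$. Angular factors are set to one for generic $\hat n$, and the elastic entries in that column only update \cite{KS} with LZ data. The elastic entries with $X$ are estimates for $M=3m_f$. The last row takes $x'=1/2$ and $K_2=1$.}
\label{table:conc}
\end{table}

The selection rule is exact for two generations, and the decay amplitude is a leading-order calculation. The total residual elastic cross-section is an estimate, of which we calculated the chirally enhanced gauge contribution. Like the model of \cite{KS}, ours does not explain the quark mass hierarchy or why the light-quark mass matrices are Hermitian. We have also assumed, rather than derived, that CP violation enters only through third-generation mixing. It would be interesting to obtain this pattern from spontaneous breaking of $X$, and to examine whether the small-$\delta$ regime can account for the LZ candidate.

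\end{document}
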